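\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\V}{\mathcal V}

\title[Arbitrary limit laws and rough test functions]{Fluctuations and Schur generating functions: arbitrary limit laws and rough test functions}
\author{Claude}
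\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Central Limit Theorem of Bufetov and Gorin for particle systems with a given Schur generating function. We give a necessary and sufficient condition for the fluctuations to converge in moments, to any limit and at any scale between $1$ and $o(N)$, and we compute the leading term of every higher cumulant. We then turn to test functions. Under its original hypotheses the theorem fails for every continuous function which is not a polynomial. It holds for the Besov class $B^1_{1,1}$ if the generating function is determinantal, and for the Sobolev class $H^1$ in the case of tensor products and restrictions. Both extensions come from variance inequalities valid for each $N$. The first also gives logarithmic concentration for lozenge tilings of arbitrary trapezoids.
\end{abstract}

\maketitle
\tableofcontents

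\section{Introduction}

\subsection{Overview}

We study a random configuration $\ell_1>\dots>\ell_N$ of integers through its linear statistics
$$
L_f=\sum_{i=1}^N f(\ell_i/N),\qquad \bar L_f=L_f-\E L_f .
$$
Write $\ell_i=\la_i+N-i$ and let $s_\la$ be the Schur function. The law of the configuration is encoded by the \emph{Schur generating function}
$$
S_N(x_1,\dots,x_N)=\E\,\frac{s_\la(x_1,\dots,x_N)}{s_\la(1^N)}.
$$
The main theorem of Bufetov and Gorin \cite[Theorem 2.8]{BG18} concerns the partial derivatives of $\log S_N$ at $1^N$. Suppose that those involving one variable converge after division by $N$, those involving two variables converge, and all others tend to zero. Then $\bar L_f$ is asymptotically Gaussian for every polynomial $f$. The converse was proved in \cite{BG19}.

This result treats one type of limit law, one scale and one class of test functions. We go beyond each of these.

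\begin{enumerate}
\item Theorem \ref{th:cont} is a continuity theorem. For any scale $1\le\sigma_N=o(N)$ it characterizes, in terms of $\log S_N$, the convergence in moments of $\bar L_f/\sigma_N$ for polynomial $f$. The limit need not be Gaussian.
\item Theorem \ref{th:trees} does the same for the leading terms of all cumulants. For tensor products and restrictions the $n$th cumulant is $O(N^{2-n})$, and the coefficient of $N^{2-n}$ is an explicit sum over hypertrees.
\item Theorem \ref{th:neg} shows that, without further assumptions, the polynomials are the \emph{only} continuous test functions for which the theorem of \cite{BG18} holds. Even $f(x)=e^x$ fails.
\item Theorem \ref{th:rough} extends the Central Limit Theorem to rough test functions under either of two structural assumptions on $S_N$. Every model treated in \cite{BG18} satisfies one of them.
\end{enumerate}

For determinantal $S_N$ we reach all Sobolev spaces $W^{s,1}$ with $s>1$, and the exponent $1$ cannot be lowered. In the $L^2$ scale, random matrix theory suggests the threshold $H^{1/2}$ for tensor products and restrictions. We prove $H^1$, and leave the range between the two open.

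\subsection{Previous work on the subject}

\begin{itemize}
\item The method of Schur generating functions was developed in \cite{BG15,BG18,BG19} and extended to Jack polynomials in \cite{Hu21}. Gaussian fluctuations at scale $\sqrt N$ were obtained in \cite{BPZ}, and corrections to the mean in \cite{BZ}.

\item The nested contour integral for moments in Section \ref{sec:formula} goes back to \cite{BC} and is a special case of a formula of Ahn \cite{Ahn}. For invariant random matrices, higher-order free cumulants were introduced in \cite{CMSS}, and their relation to moments was written as a sum over trees in \cite{BCGLS}. Our formula \eqref{eq:trees} is a lattice counterpart of that relation, and the expansion in connected graphs is the same device.

\item Breuer and Duits \cite{BD} proved Central Limit Theorems for polynomial statistics of biorthogonal ensembles. They passed to $C^1$ functions when the correlation kernel is symmetric, and raised the non-symmetric case as a problem. The kernels in Theorem \ref{th:rough}(a) need not be symmetric. For tilings of polygons, convergence to the Gaussian Free Field is known from the analysis of the kernel \cite{Pet,Hu26}. For Wigner matrices and Gaussian $\beta$-ensembles, results near the threshold $H^{1/2}$ are in \cite{LS,Zh}. We know of no earlier Central Limit Theorem with non-polynomial test functions for general tensor products.

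\item The identity \eqref{eq:id} is related to the determinantal formulas for ratios of characteristic polynomials in \cite{ASW}. The Poincar\'e inequality on $U(N)$ is a standard tool for sums of random matrices \cite{PS}, and it is known that such inequalities transfer to matrix algebras through a representation \cite{GJL}. Our contribution in Theorem \ref{th:poinc} is the estimate of the resulting jump rates.
\end{itemize}

\subsection{Organization of the article}

Section \ref{sec:main} states the results and Section \ref{sec:appl} applies them. Sections \ref{sec:formula} and \ref{sec:asym} treat polynomial statistics. Section \ref{sec:var} proves the two variance inequalities, and Section \ref{sec:test} deals with general test functions.

\subsection{Notation}

$\GT_N$ is the set of signatures $\la_1\ge\dots\ge\la_N$, and $\dim\la=s_\la(1^N)$. We put $[n]=\{1,\dots,n\}$, $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $\nabla\varphi(y)=\varphi(y+1)-\varphi(y)$. Joint cumulants are denoted by $\kappa$. The sign $\oint(\cdot)\,dz$ in $n$ variables means $(2\pi\ii)^{-n}$ times the integral over the circles $|z_a|=r_a$, with fixed $0<r_1<\dots<r_n<1$. The size $N$ may tend to infinity along any sequence.

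\section{Main results}\label{sec:main}

\subsection{Preliminaries}

We assume only that, for each $N$, all moments of $\la$ are finite. Then $S_N$ is a symmetric formal power series in $u_i=x_i-1$. With $p_k(u)=\sum_i u_i^k$, there is a unique expansion
\begin{equation}\label{eq:K}
\log S_N=\sum_{r\ge1}\frac1{r!}\sum_{k_1+\dots+k_r\le N}K_N(k_1,\dots,k_r)\prod_{a=1}^r\frac{p_{k_a}(u)}{k_a}+O(|u|^{N+1})
\end{equation}
with coefficients $K_N$ symmetric in their arguments $k_a\ge1$. We call $k_1+\dots+k_r$ the \emph{weight} of a coefficient.

The derivative $\pa_1^{k_1}\cdots\pa_r^{k_r}\log S_N(1^N)$ equals $\prod_a(k_a-1)!\,K_N(k_1,\dots,k_r)$ plus a fixed linear combination of coefficients of the same weight with more than $r$ arguments. Hence the three limit conditions of \cite{BG18} say that $K_N(k)/N$ and $K_N(k,l)$ converge, and that all other coefficients tend to $0$. We call such a sequence \emph{appropriate}.

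Set $P_k=\sum_i(\ell_i/N)^k$. Fix a scale $\sigma_N$ with
$$
1\le\sigma_N=o(N),\qquad \sigma_N^{-2}\to\theta\in[0,1].
$$
We use two normalizations. In both $w_N(1)=N$, and for $r\ge2$
$$
\text{(I)}\quad w_N(r)=\sigma_N^r,\qquad\qquad \text{(II)}\quad w_N(r)=\sigma_N^2\,(\sigma_N^2/N)^{r-2}.
$$
Put
$$
\hat K_N(k_1,\dots,k_r)=\frac{K_N(k_1,\dots,k_r)}{w_N(r)},\qquad
\hat\kappa_N(k_1,\dots,k_r)=\frac{\kappa(P_{k_1},\dots,P_{k_r})}{w_N(r)}.
$$
With any symmetric array $\hat K$ we associate the series
\begin{gather*}
\omega_r(z_1,\dots,z_r)=\sum_{k_1,\dots,k_r\ge1}\hat K(k_1,\dots,k_r)\prod_{a=1}^r z_a^{k_a-1}+\frac{\theta\,\mathbf 1_{r=2}}{(z_1-z_2)^2},\\
Y(z)=(1+z)\Bigl(\frac1z+\omega_1(z)\Bigr).
\end{gather*}
In a formula for a cumulant of $P_{k_1},\dots,P_{k_n}$, these series are truncated at any weight $d\ge k_1+\dots+k_n$. The choice of $d$ does not affect the result.

\subsection{Main result: convergence at an arbitrary scale}

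\begin{theorem}\label{th:cont}
In normalization {\rm(I)} the following are equivalent.
\begin{enumerate}
\item[(a)] Each $\E P_k/N$ converges, and $\{(P_k-\E P_k)/\sigma_N\}_{k\ge1}$ converges in the sense of moments.
\item[(b)] Each $\hat K_N(k_1,\dots,k_r)$ converges.
\end{enumerate}
Each family of limits determines the other. With $\hat K=\lim\hat K_N$,
\begin{align}
\lim_{N\to\infty}\frac{\E P_k}{N}&=\oint\frac{Y(z)^{k+1}}{(k+1)(1+z)}\,dz,\label{eq:mean}\\
\lim_{N\to\infty}\frac{\kappa(P_{k_1},\dots,P_{k_n})}{\sigma_N^n}&=\oint\prod_{a=1}^nY(z_a)^{k_a}\;\omega_n(z_1,\dots,z_n)\,dz,\qquad n\ge2.\label{eq:cum}
\end{align}
\end{theorem}

The case $\sigma_N=1$, $\omega_3=\omega_4=\dots=0$ is \cite[Theorem 2.8]{BG18} together with its converse \cite{BG19}.

A \emph{hypergraph} on $[n]$ is a set $H$ of subsets of $[n]$, each of size at least $2$. If $H$ connects $[n]$, then $\sum_{e\in H}(|e|-1)\ge n-1$. When equality holds, $H$ is called a \emph{hypertree}. Let $d_a$ be the number of $e\in H$ containing $a$. We write $z_e=(z_a)_{a\in e}$ and $(k)_j=k(k-1)\cdots(k-j+1)$.

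\begin{theorem}\label{th:trees}
In normalization {\rm(II)}, all the sequences $\hat\kappa_N$ are bounded if and only if all the sequences $\hat K_N$ are bounded. The same holds with ``convergent'' in place of ``bounded''. In the convergent case \eqref{eq:mean} holds, and for $n\ge2$
\begin{equation}\label{eq:trees}
\lim_{N\to\infty}\hat\kappa_N(k_1,\dots,k_n)=\sum_{H}\oint\prod_{a=1}^n (k_a)_{d_a-1}(1+z_a)^{d_a-1}Y(z_a)^{k_a-d_a+1}\prod_{e\in H}\omega_{|e|}(z_e)\,dz,
\end{equation}
where $H$ runs over the hypertrees on $[n]$.
\end{theorem}

For $\sigma_N=1$ the normalization is $w_N(n)=N^{2-n}$. This order is attained. If $S_N=\exp(N\sum_iu_i)$, then $\sum_i\la_i$ is Poisson with mean $N^2$, so the $n$th cumulant of $P_1$ is $N^{2-n}$ for $n\ge2$.

\subsection{Main result: non-polynomial test functions}

We use the tail condition
\begin{equation}\label{eq:T}
S_N(x^{\pm1},1^{N-1})\le e^{CN}\qquad\text{for some fixed $x>1$ and $C$}.
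\end{equation}

\begin{theorem}\label{th:neg}
Let $f:\R\to\R$ be continuous and not a polynomial. There is a sequence of measures which satisfies \eqref{eq:T} and all hypotheses of \cite[Theorem 2.8]{BG18}, and for which $|\bar L_f|\to\infty$ surely.
\end{theorem}

So some additional structure is needed. We call $S_N$ \emph{determinantal} if
$$
S_N=\frac{\det[g_j(x_i)]_{i,j=1}^N}{\Delta(x)}
$$
with $g_j$ holomorphic near the unit circle. We call $S_N$ a \emph{product of characters} if
\begin{equation}\label{eq:prod}
S_N=\prod_{j=1}^m\frac{s_{\la^j}(x_1,\dots,x_N,1^{M_j-N})}{s_{\la^j}(1^{M_j})},\qquad \la^j\in\GT_{M_j},\quad M_j\ge N\ge2.
\end{equation}
Here $m$, $M_j$ and $\la^j$ may depend on $N$. In this case put
$$
B_N=\sum_{j=1}^m\frac{(\la^j_1-\la^j_{M_j}+M_j)^2}{M_j}.
$$

For $f\in L^1(\R)$ let $U(t,y)$, $y>0$, be its Poisson integral, and set
$$
\|f\|_*=\int_0^\infty\!\!\int_\R|\pa_y^2U(t,y)|\,dt\,dy.
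$$
This seminorm is invariant under dilations. The functions with $\|f\|_*<\infty$ form the Besov space $B^1_{1,1}$, and we always take their continuous representatives. The space contains $W^{s,1}(\R)$ for all $s>1$, and $C_c^\infty$ is dense in it; see \cite[Chapter V]{St}.

\begin{theorem}\label{th:rough}
Let the sequence $S_N$ be appropriate and satisfy \eqref{eq:T}. Then $\bar L_f$ converges in distribution to a centered Gaussian variable in each of the following cases:
\begin{enumerate}
\item[(a)] each $S_N$ is determinantal and $f\in B^1_{1,1}$;
\item[(b)] each $S_N$ is a product of characters and $f\in C^1_c(\R)$;
\item[(c)] each $S_N$ is a product of characters, $B_N=O(N)$ and $f\in H^1(\R)$.
\end{enumerate}
The limit variance is the extension by continuity of the form \eqref{eq:cum} with $n=2$ and $\theta=1$. In case {\rm(a)} all moments and exponential moments converge as well.
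\end{theorem}

\begin{remark}
Part (a) is false for $W^{s,1}$ with $s<1$. Place particles at $1,\dots,N-1$, and one more at $0$ or $-1$ with equal probabilities. This law is determinantal, and it is appropriate by Theorem \ref{th:cont}. The indicator $f$ of $[0,2]$ lies in $W^{s,1}$ for all $s<1$, and $\bar L_f=\pm\frac12$.
\end{remark}

\subsection{Variance inequalities}

The next two results involve no limit and no regularity assumption.

\begin{theorem}\label{th:det}
If $S_N$ is determinantal, then for every $z\in\C\setminus\R$
\begin{equation}\label{eq:id}
4(\operatorname{Im}z)^2\;\Var\sum_{i=1}^N\frac1{\ell_i-z}=1-\Bigl|\E\prod_{i=1}^N\frac{\ell_i-\bar z}{\ell_i-z}\Bigr|^2\le1,
\end{equation}
where $\Var X=\E|X-\E X|^2$. Moreover, for real $f\in B^1_{1,1}$ and $t\in\R$,
\begin{equation}\label{eq:subg}
\Var L_f\le\|f\|_*^2,\qquad \E\, e^{t\bar L_f}\le e^{t^2\|f\|_*^2/2}.
\end{equation}
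\end{theorem}

\begin{theorem}\label{th:poinc}
If $S_N$ is a product of characters, then for every $\varphi:\Z\to\R$
\begin{align}
\Var\sum_i\varphi(\ell_i)&\le 2N\bigl(K_N(1)+K_N(2)\bigr)\,\sup_y|\nabla\varphi(y)|^2,\label{eq:lip}\\
\Var\sum_i\varphi(\ell_i)&\le 2B_N\sum_{y\in\Z}|\nabla\varphi(y)|^2.\label{eq:H1}
\end{align}
\end{theorem}

\section{Applications}\label{sec:appl}

\subsection{Tensor products and restrictions}

The function \eqref{eq:prod} corresponds to the decomposition into irreducibles of $\bigotimes_j\pi^{\la^j}|_{U(N)}$, where $\pi^{\la}$ has highest weight $\la$.

\begin{corollary}
Let $m$ be fixed and let each $M_j/N$ have a finite limit. Suppose that $M_j^{-1}\sum_i((\la^j_i+M_j-i)/M_j)^k$ converges for all $j$ and $k$. Then every $N^{n-2}\kappa(P_{k_1},\dots,P_{k_n})$ converges. If also $\max_{i,j}|\la^j_i|=O(N)$, then $\bar L_f$ is asymptotically Gaussian for every $f\in H^1(\R)$.
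\end{corollary}

\begin{proof}
For a deterministic signature all cumulants of order at least $2$ vanish. By Theorem \ref{th:trees} with $\sigma_N=1$, the coefficients $M_j^{r-2}K(k_1,\dots,k_r)$ of the $j$th character converge. Coefficients of weight at most $N$ do not change when $x_{N+1},\dots,x_{M_j}$ are set to $1$, and they add under multiplication. A second use of Theorem \ref{th:trees} gives the first claim. The sequence is appropriate, and the extra assumption gives \eqref{eq:T} and $B_N=O(N)$. Now apply Theorem \ref{th:rough}(c).
\end{proof}

The Schur--Weyl measures, with $S_N=(\sum_ix_i/N)^{\lfloor cN^2\rfloor}$, are covered by Theorem \ref{th:rough}(b).

\subsection{Tilings and noncolliding random walks}

A Schur function is determinantal, and multiplication by $\prod_ig(x_i)$ preserves this property. So does the substitution $x_N=1$. Indeed, column operations make $g_j(1)=0$ for $j<N$, and the functions $g_j(x)/(x-1)$ then serve in $N-1$ variables. Hence every Schur generating function of the form
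\begin{equation}\label{eq:til}
S_N=\frac{s_\la(x_1,\dots,x_N,1^{M-N})}{s_\la(1^M)}\prod_{i=1}^Ng(x_i),
\end{equation}
with $g$ holomorphic near the unit circle, is determinantal.

This includes the sections of lozenge tilings of trapezoids, domino tilings of the Aztec diamond, extreme characters of $U(\infty)$ and the noncolliding walks of \cite[Sections 3.4--3.7]{BG18}. In the limit regimes considered there, these sequences are appropriate and satisfy \eqref{eq:T}. Their Central Limit Theorems therefore hold for all $f\in B^1_{1,1}$.

We also obtain concentration of the height function $h(y)=\#\{i:\ell_i\ge y\}$.

\begin{corollary}
Let $S_N$ be determinantal, with all particles surely in an interval of length $D\ge2$. There is an absolute constant $c>0$ such that, for all $y\in\Z$ and $t>0$,
$$
\PP\bigl(|h(y)-\E h(y)|\ge t\log D\bigr)\le2e^{-ct^2}.
$$
\end{corollary}

For a trapezoid with an arbitrary boundary signature $\la\in\GT_M$ one can take $D=\la_1-\la_M+M$. The bound then holds at every point of the domain, including points near the frozen boundary.

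\begin{proof}
We may assume that $y$ lies in the interval. Take a smooth $\varphi$ equal to $1$ on $[y,y+D]$ and to $0$ outside $[y-1,y+2D]$, with $\|\varphi''\|_1,\|\varphi'\|_1\le C$ and $\|\varphi\|_1\le CD$. Then $h(y)=\sum_i\varphi(\ell_i)$. The Poisson integral of $\varphi$ is harmonic, so
\begin{equation}\label{eq:min}
\|\pa_\eta^2U(\cdot,\eta)\|_1\le C\min\bigl(\|\varphi''\|_1,\ \|\varphi'\|_1/\eta,\ \|\varphi\|_1/\eta^2\bigr).
\end{equation}
Thus $\|\varphi\|_*\le C\log D$. Apply \eqref{eq:subg} to $f(x)=\varphi(Nx)$.
\end{proof}

\subsection{Random parameters}

In \cite{BPZ} it is assumed that $S_N(x_1,\dots,x_k,1^{N-k})^{1/N}$ converges uniformly near $1^k$ for each $k$. Then every $K_N/N$ converges. Theorem \ref{th:trees} with $\sigma_N=\sqrt N$ shows that every $\kappa(P_{k_1},\dots,P_{k_n})/N$ converges, which contains their Central Limit Theorem. It also gives the converse at the level of coefficients.

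Non-Gaussian limits occur at every scale. Let $\zeta$ be any bounded random variable, and let $S_N=\E(\sum_ix_i/N)^{\lfloor cN^2+\sigma_NN\zeta\rfloor}$. In normalization (I), expanding the logarithm gives $\omega_1=c$ and
$$
\omega_2=\Var\zeta-c\theta+\frac{\theta}{(z_1-z_2)^2},
$$
while $\omega_r$ is the $r$th cumulant of $\zeta$ for $r\ge3$.

\section{Formula for cumulants}\label{sec:formula}

Fix $d\le N$. Let
$$
\Phi(y)=\exp\Bigl(\sum_{r}\frac1{r!}\sum_{k_1+\dots+k_r\le d}K_N(k_1,\dots,k_r)\prod_{a}\frac{y_{k_a}}{k_a}\Bigr),\qquad \tilde S=\Phi(p(u)).
$$
The entire function $\tilde S$ agrees with $S_N$ up to order $d$ in $u$.

As in \cite{BG18}, consider the operator $\mathcal D_k=\Delta^{-1}\sum_i(x_i\pa_i)^k\Delta$, which has eigenvalue $\sum_i\ell_i^k$ on $s_\la$. Since $\Delta$ is homogeneous in $u$, this operator lowers the order of a symmetric power series by at most $k$. Therefore
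\begin{equation}\label{eq:mom}
\E\prod_{a=1}^nP_{k_a}=N^{-\sum k_a}\,(\mathcal D_{k_1}\cdots\mathcal D_{k_n}\tilde S)(1^N)\qquad\text{whenever }\sum_ak_a\le d.
\end{equation}
It follows that $\kappa(P_{k_1},\dots,P_{k_n})$ is a polynomial in the coefficients $K_N$, whose monomials have total weight at most $\sum k_a$. We regard it as a polynomial in independent complex variables. The computation below is valid for all their values.

For small $s_a$ put $q_a=e^{s_a/N}$ and $z_a^+=q_a(1+z_a)-1$, and let $\gamma_a$ be the segment from $z_a$ to $z_a^+$. Let
$$
W_r(v_1,\dots,v_r)=\sum_{k_1+\dots+k_r\le d}K_N(k_1,\dots,k_r)\prod_av_a^{k_a-1}.
$$
For nonempty $e\subset[n]$ define
$$
A_e=\sum_{r\ge|e|}\frac1{r!}\sum_{\substack{(a_1,\dots,a_r)\\ \{a_1,\dots,a_r\}=e}}\int_{\gamma_{a_1}}\!\!\cdots\int_{\gamma_{a_r}}W_r\,dv\;+\;
\begin{cases}
\int_{\gamma_a}N\,\frac{dv}{v},&e=\{a\},\\[3pt]
\int_{\gamma_a}\int_{\gamma_b}\frac{dv\,dv'}{(v-v')^2},&e=\{a,b\},\\[3pt]
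0,&|e|\ge3.
\end{cases}
$$

\begin{proposition}\label{prop:exact}
If $\sum_a k_a\le d$, then $\kappa(P_{k_1},\dots,P_{k_n})$ is the derivative $\pa_{s_1}^{k_1}\cdots\pa_{s_n}^{k_n}$ at $s=0$ of
\begin{equation}\label{eq:exact}
\sum_H\oint\prod_{a=1}^n\frac{e^{A_{\{a\}}}}{(q_a-1)(1+z_a)}\prod_{e\in H}\bigl(e^{A_e}-1\bigr)\,dz.
\end{equation}
The sum is over the connected hypergraphs on $[n]$. For $n=1$ it consists of the empty one.
\end{proposition}

\begin{proof}
For $q=e^{s/N}$, the operator $\mathcal D(q)=\sum_{k\ge0}(s/N)^k\mathcal D_k/k!$ acts by
$$
\mathcal D(q)G=\sum_i\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\;G(x_1,\dots,qx_i,\dots,x_N).
$$
Take $G=\Phi(p(u)+y)\prod_jg(u_j)$, with $g$ holomorphic and zero-free near the disc $|u|\le r<1$. Put $z^+=q(1+z)-1$ and $\delta_k(z)=(z^+)^k-z^k$. For $|u_j|<r$ and $q$ close to $1$, taking residues at $z=u_i$ shows that
$$
\mathcal D(q)G=\frac1{2\pi\ii}\int_{|z|=r}\frac{g(z^+)}{g(z)}\,\Phi\bigl(p(u)+y+\delta(z)\bigr)\prod_jg(u_j)\frac{z^+-u_j}{z-u_j}\;\frac{dz}{(q-1)(1+z)}.
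$$
As a function of $u$, the integrand has the same form as $G$ on a smaller disc. We may therefore iterate, with radii $r_n>\dots>r_1$, and then set $u=0$. This expresses $(\mathcal D(q_1)\cdots\mathcal D(q_n)\tilde S)(1^N)$ as
$$
\oint\Phi\Bigl(\sum_a\delta(z_a)\Bigr)\prod_{a<b}\frac{(z_a^+-z_b^+)(z_a-z_b)}{(z_a^+-z_b)(z_a-z_b^+)}\prod_a\frac{(z_a^+/z_a)^N}{(q_a-1)(1+z_a)}\,dz,
$$
where $\delta(z_a)$ is formed with $q_a$.

We have $\delta_k(z_a)/k=\int_{\gamma_a}v^{k-1}dv$, and the factor indexed by $a<b$ equals $\exp\int_{\gamma_a}\int_{\gamma_b}(v-v')^{-2}dv\,dv'$. So the integrand is $\exp(\sum_eA_e)\big/\prod_a(q_a-1)(1+z_a)$.

Now expand $\prod_{|e|\ge2}e^{A_e}=\sum_H\prod_{e\in H}(e^{A_e}-1)$, where $H$ runs over all hypergraphs. Each integral factors over the connected components of $H$. The same formula holds for every subset of $[n]$, so by \eqref{eq:mom} this factorization is the relation between moments and cumulants.
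\end{proof}

\section{Asymptotics of cumulants}\label{sec:asym}

In either normalization, write $\hat\kappa_N(\mathbf k)=\Psi_N^{\mathbf k}(\hat K_N)$, where $\mathbf k=(k_1,\dots,k_n)$ and $\Psi_N^{\mathbf k}$ is the polynomial from Section \ref{sec:formula}, rescaled. Let $\Psi^{\mathbf k}(\hat K)$ be the right-hand side of \eqref{eq:mean} if $n=1$. For $n\ge2$ let it be the right-hand side of \eqref{eq:cum} in normalization (I), and of \eqref{eq:trees} in normalization (II).

\begin{lemma}\label{lem:lim}
The coefficients of $\Psi_N^{\mathbf k}$ converge to those of $\Psi^{\mathbf k}$.
\end{lemma}

\begin{proof}
The degrees are bounded, so it suffices to prove uniform convergence for $\hat K$ in a bounded complex set. We extract the derivatives in \eqref{eq:exact} by Cauchy's formula on $|s_a|=1$, which is allowed for large $N$. All estimates below are uniform in $\hat K$, $s$ and $z$.

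For $r\ge2$ put $\eps(r)=w_N(r)/N^r$. This equals $(\sigma_N/N)^r$ in case (I) and $(\sigma_N/N)^{2r-2}$ in case (II). In both cases
$$
\eps(2)\to0,\qquad \frac{\eps(r+1)}{\eps(r)}\to0,\qquad \frac{N^{-2}}{\eps(2)}\to\theta.
$$
Since $z_a^+-z_a=s_a(1+z_a)/N+O(N^{-2})$, we get
$$
A_{\{a\}}=s_aY(z_a)+o(1),\qquad
A_e=\eps(|e|)\Bigl(\omega_{|e|}(z_e)\prod_{a\in e}s_a(1+z_a)+o(1)\Bigr)\quad\text{for }|e|\ge2.
$$
Hence the term of $H$ in \eqref{eq:exact} equals
\begin{equation}\label{eq:term}
N^n\prod_{e\in H}\eps(|e|)\cdot\Bigl(\oint\prod_a\bigl(s_a(1+z_a)\bigr)^{d_a-1}e^{s_aY(z_a)}\prod_{e\in H}\omega_{|e|}(z_e)\,dz+o(1)\Bigr).
\end{equation}

For $n=1$ we have $d_1=0$, and \eqref{eq:term} gives \eqref{eq:mean}. For $n\ge2$ we compare the prefactor with $w_N(n)=N^n\eps(n)$.

In case (I) the ratio is $(\sigma_N/N)^{\sum|e|-n}$. It equals $1$ for $H=\{[n]\}$ and tends to $0$ for every other connected $H$.

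In case (II) the ratio is $(\sigma_N/N)^{2(\sum(|e|-1)-(n-1))}$. It equals $1$ for hypertrees and tends to $0$ otherwise.

Finally, the $k$th derivative of $s^{j}e^{sY}$ at $s=0$ is $(k)_jY^{k-j}$. This gives \eqref{eq:cum} and \eqref{eq:trees}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:cont} and \ref{th:trees}]
Condition (a) of Theorem \ref{th:cont} says that all $\hat\kappa_N$ converge. By Lemma \ref{lem:lim}, convergence or boundedness of the $\hat K_N$ implies the same for the $\hat\kappa_N$, and the limits are as stated.

For the converse we use induction on the weight $d$. Let $\hat K_{N,d}$ and $\hat\kappa_{N,d}$ be the vectors of entries of weight $d$, indexed by the partitions of $d$. By the weight bound following \eqref{eq:mom},
$$
\hat\kappa_{N,d}=\Lambda_N\hat K_{N,d}+R_N(\hat K_{N,1},\dots,\hat K_{N,d-1}),
$$
where $\Lambda_N$ is a square matrix and $R_N$ is a polynomial map. By Lemma \ref{lem:lim}, $\Lambda_N\to\Lambda$ and $R_N\to R$.

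The polynomial $\Psi^{\mathbf k}$ involves only $\omega_r$ with $r\le n$. For $n\ge2$, the series $\omega_n$ occurs only in the term $\oint\prod_aY(z_a)^{k_a}\omega_n\,dz$. Since $Y(z)^k=z^{-k}(1+O(z))$, the only entry of weight $d$ with $n$ arguments in this term is $\hat K(\mathbf k)$, and its coefficient is $1$. The same is true in \eqref{eq:mean} for $n=1$.

Thus $\Lambda$ is unitriangular with respect to the number of parts, and $\Lambda_N^{-1}\to\Lambda^{-1}$. The identity $\hat K_{N,d}=\Lambda_N^{-1}(\hat\kappa_{N,d}-R_N)$ completes the induction. It also shows that the limits of the $\hat\kappa_N$ determine those of the $\hat K_N$.
\end{proof}

\section{Variance bounds}\label{sec:var}

\subsection{Determinantal generating functions}

\begin{proof}[Proof of Theorem \ref{th:det}]
Write $g_j(x)=\sum_{y\in\Z}\phi_j(y)x^y$, where the $\phi_j$ decay exponentially. By the Cauchy--Binet formula and Weyl's dimension formula,
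\begin{equation}\label{eq:pe}
\PP(\ell)=\mathrm{const}\cdot\Delta(\ell)\det[\phi_j(\ell_i)].
\end{equation}
Let $\mathcal P$ be the space of complex polynomials of degree less than $N$. Summing \eqref{eq:pe} over $\ell$ shows that the matrix $[\sum_yy^{k-1}\phi_j(y)]_{j,k=1}^N$ is invertible. So for bounded $h:\Z\to\C$ and $q\in\mathcal P$ there is a unique $T_hq\in\mathcal P$ such that
$$
\sum_y(T_hq)(y)\,\phi_j(y)=\sum_yh(y)q(y)\,\phi_j(y),\qquad j=1,\dots,N.
$$
The operator $T_h$ is linear in $h$, and $T_hq=hq$ whenever $hq\in\mathcal P$. Cauchy--Binet also gives
\begin{equation}\label{eq:andr}
\E\prod_ih(\ell_i)=\det T_h.
\end{equation}

Let $b(y)=b_z(y)=(y-\bar z)/(y-z)$, so that $|b|=1$ on $\R$. Take $h=1+sb+t\bar b$ in \eqref{eq:andr}, and compare the coefficients of $st$ in the logarithms of the two sides. This gives
$$
\Var\sum_ib(\ell_i)=N-\Tr(T_bT_{\bar b}).
$$
If $q\in\mathcal P$ vanishes at $\bar z$, then $\bar bq\in\mathcal P$, and so $T_bT_{\bar b}\,q=q$. Thus $T_bT_{\bar b}$ is the identity on a hyperplane, and its remaining eigenvalue equals its determinant. By \eqref{eq:andr},
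$$
\Tr(T_bT_{\bar b})=N-1+\Bigl|\E\prod_ib(\ell_i)\Bigr|^2 .
$$
Since $b(y)=1+(z-\bar z)/(y-z)$, this proves \eqref{eq:id}. In particular $\Var\sum_ib_z(\ell_i)\le1$.

Next we write $f$ as a superposition of the functions $b_z$, a familiar description of this Besov space \cite{AFP}. The Poisson kernel $\mathsf P_y$ has Fourier transform $e^{-y|\xi|}$, and $\int_0^\infty4y\xi^2e^{-2y|\xi|}dy=1$ for $\xi\ne0$. Hence $f=4\int_0^\infty y\,\mathsf P_y*\pa_y^2U(\cdot,y)\,dy$. Also $y\,\mathsf P_y(x-t)=(1-\operatorname{Re}b_{t+\ii y}(x))/(2\pi)$. Therefore
$$
f(x)=\frac2\pi\int_0^\infty\!\!\int_\R\pa_y^2U(t,y)\,\bigl(1-\operatorname{Re}b_{t+\ii y}(x)\bigr)\,dt\,dy,
$$
and the integral converges absolutely and uniformly in $x$. As $b_z(\ell/N)=b_{Nz}(\ell)$, Minkowski's inequality yields $\Var L_f\le\|f\|_*^2$.

The function $f$ is bounded, so tilting \eqref{eq:pe} by $e^{tL_f}$ gives a law of the same form. The variance bound therefore holds for the tilted law. This means that $\frac{d^2}{dt^2}\log\E\, e^{t\bar L_f}\le\|f\|_*^2$ for all $t$. Integrating twice proves \eqref{eq:subg}.
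\end{proof}

\subsection{Products of characters}

\begin{proof}[Proof of Theorem \ref{th:poinc}]
Let $\V=\bigotimes_j\V_j$ be the irreducible unitary representation of $\prod_jU(M_j)$ with highest weights $\la^j$. Let $E^j_{ab}$ be the action of the matrix units, so that $(E^j_{ab})^*=E^j_{ba}$. Let $\tau$ be the normalized trace on $\V$.

Embed $U(N)$ diagonally through the upper left corners, and let $\Pi_\nu$, $\nu\in\GT_N$, be its isotypic projections. The law with generating function \eqref{eq:prod} is $\rho(\nu)=\tau(\Pi_\nu)$. Put $F(\nu)=\sum_i\varphi(\nu_i+N-i)$ and $\mathsf F=\sum_\nu F(\nu)\Pi_\nu$.

\smallskip\noindent\emph{Step 1: a spectral gap.}
The Casimir operator $\sum_j(2M_j)^{-1}\sum_{a,b}\operatorname{ad}E^j_{ba}\operatorname{ad}E^j_{ab}$ acts on an irreducible summand of $\operatorname{End}\V$ with highest weights $\mu^j$ by the scalar
$$
\sum_j\frac1{2M_j}\Bigl(\sum_i(\mu^j_i)^2+\sum_{i<k}(\mu^j_i-\mu^j_k)\Bigr).
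$$
The center acts trivially, so $\sum_i\mu_i^j=0$. If $\mu^j\ne0$, the bracket is therefore at least $2+2(M_j-1)=2M_j$. By Schur's lemma the only invariants in $\operatorname{End}\V$ are the scalars. So the Casimir operator is at least $1$ on their orthogonal complement, and
\begin{equation}\label{eq:gap}
\Var F\le\sum_j\frac1{2M_j}\sum_{a,b}\tau\bigl([E^j_{ab},\mathsf F]^*[E^j_{ab},\mathsf F]\bigr)=\frac12\sum_{\nu\ne\nu'}c(\nu,\nu')\bigl(F(\nu)-F(\nu')\bigr)^2 ,
\end{equation}
where
$$
c(\nu,\nu')=\sum_j\frac1{M_j}\sum_{a,b\le M_j}\tau\bigl(\Pi_\nu E^j_{ba}\Pi_{\nu'}E^j_{ab}\bigr)=c(\nu',\nu)\ge0.
$$

Under conjugation by $U(N)$, the operators $E^j_{ab}$ span a quotient of a sum of $\C^N\otimes(\C^N)^*$ and copies of $\C^N$, $(\C^N)^*$ and the trivial representation. By Pieri's rule, for $\nu\neq\nu'$ the operator $\Pi_{\nu'}E^j_{ab}\Pi_\nu$ vanishes except in two cases:
\begin{itemize}
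\item $a,b\le N$, and $\nu'-\nu=e_i-e_k$ for some $i\ne k$;
\item exactly one of $a,b$ is at most $N$, and $\nu'-\nu=\pm e_i$ for some $i$.
\end{itemize}
Here $e_i$ are the coordinate vectors.

\smallskip\noindent\emph{Step 2: proof of \eqref{eq:lip}.}
Let $\bar E^j_{ab}=E^j_{ab}-\tau(E^j_{ab})$. Invariance of the trace and the relation $\sum_a\bar E^j_{aa}=0$ give
$$
\tau(\bar E^j_{ab}\bar E^j_{cd})=v_j\bigl(\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}/M_j\bigr)
$$
for some $v_j\ge0$. Thus $v_j=\tau((\bar E^j_{11})^2)-\tau(\bar E^j_{11}\bar E^j_{22})$. This is the value at $1^N$ of $(x_1\pa_1)^2-x_1\pa_1x_2\pa_2$ applied to the logarithm of the $j$th factor of \eqref{eq:prod}. By \eqref{eq:K}, $\sum_jv_j=K_N(1)+K_N(2)$.

For fixed $j,a,b$ we have
$$
\sum_{\nu\ne\nu'}\tau(\Pi_\nu E^j_{ba}\Pi_{\nu'}E^j_{ab})\le\tau(\bar E^j_{ba}\bar E^j_{ab})\le v_j.
$$
In the two cases of Step 1, $|F(\nu)-F(\nu')|$ is at most $2\sup|\nabla\varphi|$ and $\sup|\nabla\varphi|$ respectively. So \eqref{eq:gap} gives
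$$
\Var F\le\frac12\sum_j\frac{v_j}{M_j}\bigl(4N^2+2N(M_j-N)\bigr)\sup|\nabla\varphi|^2\le2N\sum_jv_j\,\sup|\nabla\varphi|^2.
$$

\smallskip\noindent\emph{Step 3: jump rates of one particle.}
We claim that for every $\nu$ and $i$
\begin{equation}\label{eq:rate}
\sum_{\nu':\ \nu'_i=\nu_i\pm1}c(\nu,\nu')\le\frac{B_N}4\,\rho(\nu)\,\frac{\dim(\nu\pm e_i)}{\dim\nu}.
\end{equation}
Here the dimension is $0$ if $\nu\pm e_i$ is not a signature. Passing to the dual of $\V$ exchanges the two signs and preserves $B_N$, so we treat only the sign $+$.

Fix $j$, and let $e_{ab}$ be the matrix units on $\C^{M_j}$. The Hermitian operator $\sum_{a,b}E^j_{ab}\otimes e_{ba}$ on $\V\otimes\C^{M_j}$ commutes with $U(N)$. It is half of a difference of Casimir operators of $U(M_j)$, and its eigenvalues are among the numbers $\la^j_k-k+1$. Subtracting a scalar, we obtain an operator $X$ with $\|X\|\le(\la^j_1-\la^j_{M_j}+M_j)/2$. For $\nu\ne\nu'$,
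$$
\sum_{a,b}\Tr\bigl(\Pi_\nu E^j_{ba}\Pi_{\nu'}E^j_{ab}\bigr)=\Tr\bigl((\Pi_\nu\otimes1)X(\Pi_{\nu'}\otimes1)X\bigr).
$$

Let $R_\mu$ be the isotypic projections of $U(N)$ on $\V\otimes\C^{M_j}$. They commute with $X$ and with every $\Pi_\nu\otimes1$. Moreover, $(\Pi_\nu\otimes1)R_\mu=0$ unless $\mu\in\{\nu,\nu+e_1,\dots,\nu+e_N\}$. If $\nu'_i=\nu_i+1$, the only $\mu$ which can be allowed for both $\nu$ and $\nu'$ is $\nu+e_i$.

So in the last trace we may replace $\Pi_\nu\otimes1$ by the projection $Q=(\Pi_\nu\otimes1)R_{\nu+e_i}$. The sum over these $\nu'$ is then at most
$$
\Tr(QX^2)\le\|X\|^2\operatorname{rank}Q=\|X\|^2\operatorname{rank}\Pi_\nu\cdot\frac{\dim(\nu+e_i)}{\dim\nu}.
$$
Dividing by $M_j\dim\V$ and summing over $j$ gives \eqref{eq:rate}.

\smallskip\noindent\emph{Step 4: proof of \eqref{eq:H1}.}
Let $J_y$ be the sum of $c(\nu,\nu')$ over the pairs in which some particle jumps from $y$ to $y+1$. Consider such a pair with $c(\nu,\nu')>0$. Let $i$ be the index of that particle, and put
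$$
r=\frac{\dim(\nu+e_i)}{\dim\nu},\qquad r'=\frac{\dim(\nu'-e_i)}{\dim\nu'}.
$$
Both numbers are positive by \eqref{eq:rate}. If $\nu'=\nu+e_i$, then $rr'=1$. If $\nu'=\nu+e_i-e_k$, put $g=\ell_i-\ell_k+1$, with the positions taken in $\nu$. The particles of each of $\nu$, $\nu+e_i$ and $\nu'$ are distinct, so $|g|\ge2$. Weyl's formula gives $rr'=g^2/(g^2-1)\le4/3$.

In both cases $r\le2$ or $r'\le2$. For the pairs with $r\le2$, sum first over $\nu'$ and use \eqref{eq:rate} with the sign $+$. For the others, sum first over $\nu$ and use \eqref{eq:rate} at $\nu'$ with the sign $-$. A site holds at most one particle, so each group contributes at most $B_N/2$. Hence $J_y\le B_N$.

Each pair in \eqref{eq:gap} involves at most one jump to the right and at most one jump to the left. Using $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$ and the symmetry of $c$, we conclude that
$$
\Var F\le2\sum_yJ_y|\nabla\varphi(y)|^2\le 2B_N\sum_y|\nabla\varphi(y)|^2.\qedhere
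$$
\end{proof}

\section{Non-polynomial test functions}\label{sec:test}

\subsection{Proof of Theorem \ref{th:rough}}

\begin{lemma}\label{lem:conf}
Under \eqref{eq:T} there is $R$ such that the event $\Omega_N=\{\max_i|\ell_i|\le RN\}$ has probability tending to $1$.
\end{lemma}

\begin{proof}
Let $A=\max_i|\la_i|$. In the branching rule for $s_\la(x,1^{N-1})$, keep only the term of $(\la_2,\dots,\la_N)$. For $s_\la(x^{-1},1^{N-1})$, keep only that of $(\la_1,\dots,\la_{N-1})$. By Weyl's formula,
$$
\frac{s_\la(x,1^{N-1})+s_\la(x^{-1},1^{N-1})}{s_\la(1^N)}\ge\frac{(N-1)!\;x^{A}}{(2A+N)^{N-1}}.
$$
The right-hand side is at least $x^{A/2}$ when $A\ge R'N$ and $R'$ is large. By \eqref{eq:T} and Markov's inequality, $\PP(A\ge R'N)\le2e^{CN}x^{-R'N/2}$. This tends to $0$ for large $R'$.
\end{proof}

Let $\|g\|$ denote $\|g\|_*$, $\sup|g'|$ or $\|g'\|_{L^2}$ in cases (a), (b), (c) respectively. In each case
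\begin{equation}\label{eq:unif}
\Var L_g\le C\|g\|^2\qquad\text{uniformly in }N.
\end{equation}
In case (a) this is \eqref{eq:subg}. In case (b) it follows from \eqref{eq:lip}, because $K_N(1)+K_N(2)=O(N)$. In case (c) it follows from \eqref{eq:H1}, because $\sum_y|g(\frac{y+1}N)-g(\frac yN)|^2\le N^{-1}\|g'\|_{L^2}^2$.

Fix a smooth $\chi$ equal to $1$ on $[-R,R]$ and supported in $I=[-R-1,R+1]$. In all three cases $\|\chi h\|\le C\|h\|_{C^2(I)}$; in case (a) use \eqref{eq:min}. Approximate $f$ by $f_n\in C_c^\infty$ in the seminorm $\|\cdot\|$, and approximate $f_n$ by polynomials $q_n$ in $C^2(I)$. Put $g_n=f-f_n+\chi(f_n-q_n)$. We can arrange that
$$
f=q_n+g_n\ \text{ on }[-R,R],\qquad \|g_n\|\to0.
$$

For fixed $n$, the variable $Z=\bar L_f-\bar L_{q_n}-\bar L_{g_n}$ equals a constant $c_N$ on $\Omega_N$. It has mean zero and bounded second moment. Hence $|c_N|\,\PP(\Omega_N)\le\|Z\|_2\,\PP(\Omega_N^c)^{1/2}\to0$, and $Z\to0$ in probability.

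By Theorem \ref{th:cont}, for each polynomial $q$ the variable $\bar L_q$ converges to a centered Gaussian with variance $\mathcal Q(q)$, given by \eqref{eq:cum}. By the previous paragraph, $\bar L_{g_m-g_n}$ has the same limit law as $\bar L_{q_n-q_m}$. Fatou's lemma and \eqref{eq:unif} then give
$$
\mathcal Q(q_n-q_m)\le C\|g_m-g_n\|^2.
$$
Since $\mathcal Q^{1/2}$ is a seminorm, $\mathcal Q(q_n)$ has a limit $\mathcal Q(f)$. Finally,
$$
\limsup_{N\to\infty}\bigl|\E\, e^{\ii t\bar L_f}-e^{-t^2\mathcal Q(q_n)/2}\bigr|\le C|t|\,\|g_n\|.
$$
Letting $n\to\infty$ shows that $\bar L_f$ converges to a centered Gaussian with variance $\mathcal Q(f)$. In case (a), \eqref{eq:subg} gives the uniform integrability needed for moments and exponential moments. \qed

\subsection{Proof of Theorem \ref{th:neg}}

We use Prouhet's construction of two sets with equal power sums. Choose an integer $A$ such that $f$ is not a polynomial on $(-A,A)$, and fix $d\ge1$. A continuous function whose $d$th differences all vanish is a polynomial. So there are $x$ and $h>0$ with $[x,x+dh]\subset(-A,A)$ and
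$$
\beta:=\sum_{j=0}^d(-1)^j\binom djf(x+jh)\ne0.
$$

Let $D=\lfloor\sqrt N\rfloor$, and let $h_i=\lfloor Nh\rfloor+2^iD$ for $0\le i<d$. For $I\subset\{0,\dots,d-1\}$ consider the block
$$
\lfloor Nx\rfloor+\sum_{i\in I}h_i+\{0,\dots,D-1\}.
$$
For large $N$ these blocks are disjoint and lie in $(-AN,AN)$. Let $\ell^+$ consist of the blocks with $|I|$ even, and $\ell^-$ of those with $|I|$ odd. Complete both to $N$ particles by adding the same $N-2^{d-1}D$ consecutive sites, starting at $AN$.

Let $\mathsf T$ be the unit shift. For any function $\varphi$,
$$
\sum_i\varphi(\ell_i^+)-\sum_i\varphi(\ell_i^-)=\sum_{y=0}^{D-1}\Bigl(\prod_{i=0}^{d-1}(1-\mathsf T^{h_i})\varphi\Bigr)(\lfloor Nx\rfloor+y).
$$
This vanishes if $\varphi$ is a polynomial of degree less than $d$. For $\varphi=f(\cdot/N)$ it equals $D(\beta+o(1))$ as $N\to\infty$.

Now let $d=d(N)\to\infty$ so slowly that $2^dD=o(N)$ and the last difference tends to infinity in absolute value. Choose $\ell^+$ or $\ell^-$ with equal probabilities. Then $|\bar L_f|\to\infty$ surely. All particles are $O(N)$, so \eqref{eq:T} holds.

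Each $P_k$ is deterministic for large $N$, and $P_k/N\to\int_A^{A+1}t^k\,dt$. These are the same limits as for the signature $(AN,\dots,AN)$, whose generating function is $\prod_ix_i^{AN}$. By Theorem \ref{th:cont} with $\sigma_N=1$, the coefficients $\hat K_N$ of the two sequences have the same limits. Our sequence is therefore appropriate. In the notation of \cite{BG18}, its limit functions are $F_\rho(x)=A/x$ and $G_\rho=0$, which are holomorphic near $1$. Each $S_N$ is a Laurent polynomial, so all hypotheses of \cite[Theorem 2.8]{BG18} hold. \qed

\end{document}
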